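\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\def\sgn{{\rm sgn}}
\def\Rnum{\mathbb{R}}
\def\Cnum{\mathbb{C}}
\def\Znum{\mathbb{Z}}
\def\Qnum{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\M{{\mathcal M}}
\def\bb{{\mathbf b}}
\def\nn{{\mathbf n}}
\def\gvec{{\mathbf g}}
\def\one{{\mathbf 1}}
\def\secref#1{Sec.~\ref{#1}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}
\allowdisplaybreaks[3]

\title{Hamiltonian structure, non-integrability and chaos\\ of peakons as weak solutions for the\\ modified Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $N$-peakon weak solutions of the modified Camassa-Holm (mCH) equation have constant amplitudes.
Anco and Kraus found one further conserved integral and proved that it is a Hamiltonian when $N$ is even.
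They asked whether the system is Liouville integrable for even $N$, and whether it is Hamiltonian for odd $N$.
Both questions are answered here.
For all $N\geq2$, every conserved integral that is analytic on the phase space is shown to be functionally dependent on the amplitudes and the known integral.
An explicit Poisson bracket is given for which the system is Hamiltonian for all $N$.
For odd $N$, no bracket with the amplitudes as Casimirs admits an analytic or a shift-invariant Hamiltonian.
For the known bracket and the new one, Liouville integrability by analytic integrals fails for every $N\geq4$.
Finally, for every $N\geq5$ there are bound states of $N$ positive peakons that never collide and whose separations evolve chaotically on a horseshoe.
No such states exist for $N\leq4$.
\end{abstract}

\maketitle

\section{Introduction}

A peakon is a travelling wave $u=a\exp(-|x-ct|)$ with a corner at its crest.
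For the Camassa-Holm (CH) equation \cite{CamHol}, superpositions
\begin{equation}\label{Npeakon}
u(x,t)=\sum_{i=1}^N a_i(t)\exp(-|x-x_i(t)|)
\end{equation}
are weak solutions whose amplitudes and positions obey a Liouville integrable Hamiltonian system.

The cubic analogue of the CH equation is the modified CH (mCH) equation
\begin{equation}\label{mCH}
m_t+((u^2-u_x^2)m)_x=0,\quad m=u-u_{xx},
\end{equation}
which has a bi-Hamiltonian structure and a Lax pair \cite{OlvRos,Qia}.
For positions $x_1>\cdots>x_N$, expression \eqref{Npeakon} is a weak solution of this equation when \cite{GuiLiuOlvQu,AncKra}
\begin{equation}\label{sys}
\dot a_i=0,\quad
\dot x_i=\tfrac23a_i^2+2a_i\sum_{j\neq i}a_je^{-|x_{ij}|}+4\sum_{j<i<k}a_ja_ke^{-x_{jk}},
\end{equation}
where $x_{ij}=x_i-x_j$.
Anco and Kraus \cite{AncKra} showed that the two Hamiltonians of the mCH equation are not conserved by these solutions, and they discovered the conserved integral
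\begin{equation}\label{IN}
I_{(N)}=\sum_{i<j}\big(3a_ia_je^{-x_{ij}}+(-1)^{i+j}(a_j^2x_i-a_i^2x_j)\big).
\end{equation}
Their main theorem states that $\tfrac43I_{(N)}$ is a Hamiltonian for system \eqref{sys}, with the Poisson bracket
\begin{equation}\label{PB}
\{a_i,a_j\}=0,\quad \{x_i,a_j\}=0,\quad \{x_i,x_j\}=\tfrac12\sgn(x_{ij}),
\end{equation}
if and only if $N$ is even.
They left open the Liouville integrability for even $N$ and the existence of a Hamiltonian structure for odd $N$.

Other work on mCH peakons has gone in two directions.
Chang and Szmigielski \cite{ChaSzm16,ChaSzm17,ChaSzm18} studied ``conservative'' peakons, which obey \eqref{sys} without the terms $\tfrac23a_i^2$, and proved that they are Lax and Liouville integrable.
These peakons are not weak solutions in the usual sense; see the survey \cite{LunSzm}.
For system \eqref{sys} itself, Gao, Li and Liu \cite{GaoLiu,GaoLiLiu} constructed continuations through collisions.
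The two questions of Ref.~\cite{AncKra} appear to have remained open, and the aim of this paper is to settle them.

In \secref{ordered}, system \eqref{sys} is put in a convenient form, and a Lotka-Volterra chain is obtained from it as a limit.
The first main result, in \secref{integrals}, determines all of its analytic conserved integrals: there are none independent of the amplitudes and $I_{(N)}$.
The second main result, in \secref{hamil}, gives a Hamiltonian structure for every $N$, together with an obstruction that explains the failure of bracket \eqref{PB} for odd $N$.
It follows that these structures are not Liouville integrable for any $N\geq4$.
The third main result, in \secref{chaos}, is that chaotic bound states exist exactly when $N\geq5$.
Remarks are made in \secref{concl}, and the proofs of the theorems are collected in the Appendix.

Several known ideas are used.
The classification of integrals rests on Poincar\'e's small-divisor argument \cite{Koz} and on the local theory of regular singular systems \cite{Del}.
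The new bracket adds to \eqref{PB} a term of the type introduced by Hojman \cite{Hoj,BizBorMam}.
The horseshoes come from the bouncing-ball mechanism \cite{Hol,Mar} in the anti-integrable limit \cite{AubAbr}.
Non-integrable behaviour of Hamiltonian Lotka-Volterra and replicator systems was studied earlier in Refs.~\cite{DuaFerOli,AliDuaPei}; the statement needed here, for chains of every length, is proved directly.

\section{mCH peakons with ordered positions}
\label{ordered}

Between collisions the peakons can be labelled so that $x$ lies in $\Omega=\{x_1>\cdots>x_N\}$.
The phase space is $\M=\Rnum^N\times\Omega$, with coordinates $(a,x)$ and $N\geq2$.
Write
\begin{equation}
c_i=\tfrac23a_i^2,\quad r_k=c_{k+1}-c_k,\quad y_k=x_k-x_{k+1},\quad w_k=e^{-y_k}.
\end{equation}
Let $\one=(1,\ldots,1)$, and let $\bb_k$ be the vector with entries $1$ in places $k,k+1$ and $0$ elsewhere.
Then system \eqref{sys} reads
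\begin{equation}\label{V}
\dot x=V:=c+2\sum_{j<k}a_ja_ke^{-x_{jk}}(\bb_j+\cdots+\bb_{k-1}).
\end{equation}
Each $V_i$ is a quadratic form in $a$ and a polynomial in $w$.
Put $X=\sum_iV_i\partial_{x_i}$ and $X_0=\sum_ic_i\partial_{x_i}$.
A conserved integral is a time-independent function $F$ with $XF=0$.
Since $V$ is invariant under the shifts $x\to x+\epsilon\one$, the gaps $y_k$ satisfy a closed system, which will be called the gap system.

Introduce the skew matrices $J_{ij}=\sgn(j-i)$ and $\tilde J_{ij}=(-1)^{i+j}J_{ij}$, and the functions
\begin{equation}
E=\sum_{i<j}a_ia_je^{-x_{ij}},\quad
L=2\sum_{i,j}\tilde J_{ij}c_jx_i,\quad
C=\sum_i(-1)^{i+1}x_i,\quad
\Lambda=\sum_i(-1)^{i+1}c_i .
\end{equation}
Then $H:=4E+L=\tfrac43I_{(N)}$.
The results of Ref.~\cite{AncKra} will be used in the following form, for which there is a short proof.

\begin{prop}\label{basic}
For all $N$, $XH=0$ and $XC=\Lambda$.
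If $N$ is even, then $V_i=\{x_i,H\}$.
If $N$ is odd, then $V_i=\{x_i,H\}+\Lambda$, the function $H$ is shift-invariant, and $C$ is a Casimir of bracket \eqref{PB}.
\end{prop}

\begin{proof}
The identity $J_{kj}-J_{k+1,j}=\delta_{kj}+\delta_{k+1,j}$ gives
\begin{equation}\label{ids}
\{x,y_k\}=-\tfrac12\bb_k,\qquad \tilde J_{kj}+\tilde J_{k+1,j}=\delta_{kj}-\delta_{k+1,j}.
\end{equation}
The first relation yields $\{x,4E\}=V-c$.
The second shows that each column of $J\tilde J-{\rm Id}$ is constant.
Its $k$th diagonal entry is $-\sum_j(-1)^{j+k}$, which is $0$ for even $N$ and $(-1)^k$ for odd $N$.
Hence $\{x,L\}=J\tilde Jc$ equals $c$ or $c-\Lambda\one$, respectively.
For odd $N$, $\sum_i(-1)^iJ_{ij}=0$, so $C$ is a Casimir and $L$ is shift-invariant.
In both cases $XH=\{H,H\}=0$.
Finally, the linear form $C$ vanishes on each $\bb_k$, whence $XC=\Lambda$.
\end{proof}

When the peakons are far apart and have nearly equal amplitudes, the gap system approaches a Lotka-Volterra chain.
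For positive constants $q_1,\ldots,q_\ell$, this chain is
\begin{equation}\label{chain}
z_k'=\phi_{k+1}-\phi_{k-1},\quad \phi_k=q_k(e^{z_k}-1),\quad k=1,\ldots,\ell,
\end{equation}
with $\phi_0=\phi_{\ell+1}=0$.
It conserves $h=\sum_kq_k(e^{z_k}-1-z_k)$ and, if $\ell$ is odd, also $\kappa=z_1+z_3+\cdots+z_\ell$.

\begin{prop}\label{limit}
Let $\ell=N-1$.
For small $\varepsilon>0$, define positive amplitudes and variables $z_k$ by
\begin{equation}\label{scaling}
c=\one-\varepsilon\sum_kq_k\bb_k,\qquad 2a_ka_{k+1}e^{-y_k}=\varepsilon q_ke^{z_k}.
\end{equation}
In the time variable $\varepsilon t$, the gap system is the chain \eqref{chain} plus terms $O(\varepsilon)$.
It has a conserved integral $h+O(\varepsilon)$, and it conserves $\kappa$ if $N$ is even.
The remainders are smooth in $(\varepsilon,q,z)$ up to $\varepsilon=0$.
Moreover, $\Lambda=1$ for odd $N$ and $\Lambda=0$ for even $N$.
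\end{prop}

\begin{proof}
Equation \eqref{V} gives $V=\one+\varepsilon\sum_k\phi_k\bb_k+O(\varepsilon^2)$, and $\dot z_k=V_{k+1}-V_k$.
The shift-invariant function $G=4E+2\varepsilon\sum_kq_ky_k$ satisfies $\{x,G\}=V-\one$ by \eqref{ids}, so $XG=0$.
Up to an additive constant, $G/(2\varepsilon)=h+O(\varepsilon)$.
Lastly, $\Lambda=\sum_i(-1)^{i+1}$, and for even $N$ the function $\kappa+C$ is constant.
\end{proof}

\section{All conserved integrals for mCH $N$-peakon weak solutions}
\label{integrals}

For $N=2$, the integrals $a_1,a_2,H$ exhaust the number allowed by the dimension of $\M$.
For larger $N$ there is room for $N-2$ more, and Liouville integrability for even $N$ would require $N/2-1$ of them.
The first main result shows that there are none.

\begin{thm}\label{thm:integrals}
Let $N\geq2$.
\begin{enumerate}
\item[(i)]
If $F$ is a conserved integral of system \eqref{sys} that is real-analytic on $\M$, then each homogeneous term in its Taylor series at $a=0$ is a polynomial in $a_1,\ldots,a_N$ and $I_{(N)}$.
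In particular, $F$ is functionally dependent on $a_1,\ldots,a_N,I_{(N)}$, and the analytic conserved integrals that are polynomial in the amplitudes form the algebra $\Rnum[a_1,\ldots,a_N,I_{(N)}]$.
\item[(ii)]
Fix real amplitudes whose squares are linearly independent over $\Qnum$.
Then every conserved integral that is rational in $x_1,\ldots,x_N,e^{x_1},\ldots,e^{x_N}$ is a rational function of $I_{(N)}$.
\end{enumerate}
\end{thm}

Part (i) assumes nothing about the behaviour of $F$ at large gaps, and part (ii) assumes nothing about its dependence on the amplitudes.
The proof, given in the Appendix, expresses $F$ through the asymptotic positions of well-separated peakons.
These positions have poles at the resonances $r_k+nr_{k+1}=0$, $n=1,2,\ldots$, and the poles cancel only in functions of $I_{(N)}$.

Some restriction on $F$ is unavoidable.
Fix positive amplitudes with $\Lambda\neq0$.
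Because $0\leq V_i-c_i\leq4E=H-L$, equation \eqref{V} defines a complete flow $\Psi_t$ on all of $\Rnum^N$.
Since $\dot C=\Lambda$, the map $x\mapsto\Psi_{-C(x)/\Lambda}(x)$ provides $N-1$ independent analytic integrals.
They only record where an orbit crosses the hyperplane $C=0$, and they exist even for the chaotic motions with odd $N$ found in \secref{chaos}.

\section{A Hamiltonian structure for every $N$}
\label{hamil}

For odd $N$, Proposition~\ref{basic} shows that the Casimir $C$ of bracket \eqref{PB} drifts at the rate $\Lambda$.
So no function at all is a Hamiltonian for this bracket where $\Lambda\neq0$.
The remedy is to keep the brackets among the positions and among the amplitudes, and to change only the mixed brackets.

\begin{thm}\label{thm:hamil}
\begin{enumerate}
\item[(i)]
For every $N\geq2$, the relations
\begin{equation}\label{newPB}
\{a_i,a_j\}_*=0,\quad \{x_i,a_j\}_*=a_jV_i,\quad \{x_i,x_j\}_*=\tfrac12\sgn(x_{ij})
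\end{equation}
define a Poisson bracket on $\M$ of rank at most $N+1$, with equality when $N$ is odd and $\Lambda\neq0$.
For $a\neq0$, system \eqref{sys} is Hamiltonian for this bracket, with the shift-invariant Hamiltonian $H_*=\tfrac12\log(a_1^2+\cdots+a_N^2)$.
\item[(ii)]
Let $N\geq3$ be odd, and take any Poisson bracket for which all amplitudes are Casimirs.
Then system \eqref{sys} has no Hamiltonian that is real-analytic on $\M$.
It also has no shift-invariant $C^1$ Hamiltonian on the part of $\M$ where all $a_i>0$.
\end{enumerate}
\end{thm}

The proof is in the Appendix.

A Hamiltonian system on $\M$, with a bracket of generic rank $2n$, is Liouville integrable if it has $2N-n$ independent conserved integrals in involution.
Here the integrals are required to be real-analytic on $\M$, as are those of the CH peakons and of the conservative mCH peakons.

\begin{cor}\label{cor:liouville}
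System \eqref{sys} is Liouville integrable for $N=2$ with bracket \eqref{PB}, and for $N=3$ with bracket \eqref{newPB}.
For $N\geq4$ it is not Liouville integrable with either bracket, nor with any bracket of rank less than $2N-2$.
\end{cor}

\begin{proof}
The $N+1$ integrals $a_1,\ldots,a_N,H$ are independent.
They commute for both brackets, since $\{H,a_j\}_*=a_jXH=0$.
This number suffices in the two stated cases.
By Theorem~\ref{thm:integrals}, integrability requires $2N-n\leq N+1$, that is, $2n\geq2N-2$.
Both brackets have rank at most $N+1$, which is less than $2N-2$ for $N\geq4$.
\end{proof}

\section{Chaotic bound states}
\label{chaos}

A solution whose gaps stay in a compact subset of $\{y_k>0\}$ for all $t\in\Rnum$ will be called a bound state.
It gives a global weak solution of the mCH equation with no collisions, so no continuation rule is involved.
For even $N$, a bound state requires $\Lambda=0$, because $C=y_1+y_3+\cdots+y_{N-1}$ and $\dot C=\Lambda$.

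A \emph{horseshoe} will mean a compact invariant set on which the flow is a suspension of the full shift on two symbols, and which is hyperbolic within a regular level set of the conserved integrals, if there are any.
It has positive topological entropy and contains infinitely many hyperbolic periodic orbits.

\begin{thm}\label{thm:chaos}
\begin{enumerate}
\item[(i)]
For every $N\geq5$ there is a non-empty set of positive amplitudes for which the gap system has a horseshoe consisting of bound states.
This set is open in $\Rnum^N$ if $N$ is odd, and open in the hypersurface $\Lambda=0$ if $N$ is even.
The ratios $a_i/a_j$ can be taken arbitrarily close to $1$, and all gaps arbitrarily large.
\item[(ii)]
For $N\leq4$ and any amplitudes, every compact invariant set of the gap system has zero topological entropy.
\end{enumerate}
\end{thm}

By Proposition~\ref{limit}, part (i) reduces to a statement about the chain \eqref{chain}.
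The chain is built up two sites at a time.
In a suitable limit, each new pair is an oscillator with an exponential restoring force, driven by the previous sites.
At high energy this oscillator behaves like a ball bouncing on a vibrating table.
The two steps are as follows.

\begin{lem}\label{lem:osc}
For every non-constant smooth $\tau$-periodic function $\sigma$, there is a constant $g>0$ such that the equation
\begin{equation}\label{osc}
\ddot z+e^z=g-\ddot\sigma(t)
\end{equation}
has a horseshoe in the space of the variables $(t\bmod\tau,z,\dot z)$.
\end{lem}

\begin{lem}\label{lem:chain}
For every $\ell\geq4$ there are positive $q_1,\ldots,q_\ell$ for which the chain \eqref{chain} has a horseshoe, in a level set of $h$ if $\ell$ is even and of $(h,\kappa)$ if $\ell$ is odd.
\end{lem}

The lemmas and the theorem are proved in the Appendix.

\section{Concluding remarks}
\label{concl}

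The mCH $N$-peakon weak solutions form a Hamiltonian system for every $N$.
The system is Liouville integrable for $N\leq3$, lacks the necessary analytic integrals for $N\geq4$, and has chaotic bound states for $N\geq5$.

All of this differs sharply from the conservative peakons, although the two systems differ only by the constant velocities $\tfrac23a_i^2$.
The differences $r_k$ of these velocities produce the resonances in Theorem~\ref{thm:integrals}.
They also give the growth rates in the chain \eqref{chain}, which would otherwise be the integrable Volterra lattice.

Some questions remain.
Bracket \eqref{newPB} comes from the scaling symmetry of the peakon system, and it is not claimed to be a reduction of a Hamiltonian operator of the mCH equation.
Does it have a counterpart for smooth solutions?
Does Theorem~\ref{thm:integrals}(i) extend to all meromorphic integrals?
Do the chaotic bound states fill a set of positive measure?

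\section*{Appendix}

\subsection*{Proof of Theorem~\ref{thm:integrals}}

\emph{Step 1: the free system.}
Let $G(a,z)$ be a polynomial that is homogeneous of degree $d$ in $a$ and of degree $m>d/2$ in $z\in\Cnum^N$.
The claim is that $\sum_ic_i\partial_{z_i}G=0$ implies $G=0$.

Split $G$ according to the parities of the exponents of the $a_i$.
Each part is a square-free monomial in $a$ times a polynomial $G_1(c,z)$, which is homogeneous of some degree $e\leq d/2$ in $c$ and is annihilated by $A=\sum_ic_i\partial_{z_i}$.
Use the inner product in which the monomials $c^\alpha z^\beta$ are orthogonal with squared norm $\alpha!\beta!$.
Then $A^*=\sum_iz_i\partial_{c_i}$ and $A^*A-AA^*=\sum_i(z_i\partial_{z_i}-c_i\partial_{c_i})$.
Therefore
\[
0=\|AG_1\|^2=\|A^*G_1\|^2+(m-e)\|G_1\|^2,
\]
and $G_1=0$.

\emph{Step 2: expansion at large gaps.}
Let $F$ be a conserved integral that is a homogeneous polynomial of degree $d$ in $a$, with coefficients analytic on $\Omega$.
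It will be shown that, for large gaps,
\begin{equation}\label{expansion}
F=\sum_{n\in\Znum_{\geq0}^{N-1}}w^nF_n(a,x),\qquad F_n\in\Cnum[a,x].
\end{equation}

Regard $F$ as a function of $x$ with values in the finite-dimensional space of forms of degree $d$.
Fix $m>d/2$ and apply all $x$-derivatives of order $m-1$ to $XF=0$.
This gives linear equations, with coefficients polynomial in $w$, for the derivatives of $F$ of order $m$ in terms of those of lower order.
By Step 1, the matrix acting on the derivatives of order $m$ is injective at $w=0$.
So it has a holomorphic left inverse near a closed polydisc $|w_k|\leq e^{-\rho}$, with $\rho>0$.
The vector $Y$ of all derivatives of order less than $m$ then satisfies
\begin{equation}\label{connection}
\partial_{x_i}Y=A_i(w)Y,
\end{equation}
where the matrices $A_i$ are holomorphic and bounded on this polydisc.

The domain $D=\{x\in\Cnum^N:{\rm Re}\,y_k>\rho\text{ for all }k\}$ is convex.
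Integration of \eqref{connection} along segments from a real base point extends $F$ holomorphically to $D$, and $XF=0$ holds there by the identity theorem.
Every holomorphic solution of degree $d$ on $D$ satisfies \eqref{connection}.
Hence these solutions form a finite-dimensional space, and each grows at most exponentially in $|x|$.

Use $(y,x_N)$ as coordinates.
The translations $y_k\to y_k+2\pi{\rm i}$ and the derivative $\partial_{x_N}$ act on the solution space and commute.
In a basis, written as a row $\mathbf F$, they are given by matrices $\exp(2\pi{\rm i}B_k)$ and $B_N$, where $B_1,\ldots,B_N$ can be chosen to commute.
The row
\[
\mathbf F\exp\Big({-\sum_{k<N}y_kB_k}-x_NB_N\Big)
\]
is independent of $x_N$ and periodic in each $y_k$.
It is thus a holomorphic function of $w$ on a product of punctured discs.
By the growth bound, it extends holomorphically to the polydisc after multiplication by a monomial in $w$.
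Consequently
\[
F=\sum_{\mu\in\mathcal S}e^{\mu\cdot x}F_{[\mu]}(a,x),
\]
with non-zero polynomials $F_{[\mu]}$ of bounded degree.
Here $\mathcal S$ lies in finitely many translates of the semigroup $\Gamma$ of exponents $\mu$ for which $e^{\mu\cdot x}$ is a monomial in $w$.
The coefficients in an expansion of this kind are unique.

Order the exponents by $\mu\leq\mu'$ if $\mu'-\mu\in\Gamma$.
Each element of $\mathcal S$ lies above a minimal one.
For minimal $\mu$, the coefficient of $e^{\mu\cdot x}$ in $XF=0$ is $(\mu\cdot c+X_0)F_{[\mu]}=0$.
Since $X_0$ lowers the degree in $x$, the polynomial $\mu\cdot c$ in $a$ vanishes, so $\mu=0$.
Hence $\mathcal S\subset\Gamma$, which proves \eqref{expansion}.

\emph{Step 3: asymptotic positions.}
Let $\K=\Cnum(a)$ for part (i) and $\K=\Cnum$ for part (ii).
In both cases $\mu\cdot c\neq0$ in $\K$ for all non-zero $\mu\in\Znum^N$.
In particular $\Lambda\neq0$, and $n\cdot r\neq0$ for all non-zero $n\in\Znum^{N-1}$.

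On $\K[[w]]$, $Xw^n$ equals $(n\cdot r)w^n$ plus terms of higher order.
So $X$ is bijective on series without constant term, and there is a unique vector $\gvec$ of such series with $X\gvec=c-V$.
Then $X(x+\gvec)=c$.
Therefore each $F_0\in\K(x)$ with $X_0F_0=0$ yields a formal conserved integral $F_0(x+\gvec)$.
For example, $L(c)=0$ by skew-symmetry, and
\begin{equation}\label{LH}
L(x+\gvec)=H,
\end{equation}
because the difference is a conserved series in $w$ without constant term.

Define
\[
\nn_k=r_{k+1}\bb_k-r_k\bb_{k+1},\quad 1\leq k\leq N-2 .
\]
These vectors are linearly independent, by their triangular form, and $C$ vanishes on them, while $C(c)=\Lambda\neq0$.
By \eqref{ids}, $L(\bb_k)=-2r_k$, so $L\neq0$ and $L(\nn_k)=0$.
Thus $c,\nn_1,\ldots,\nn_{N-2}$ is a basis of the kernel of $L$.
It follows that a polynomial or rational $F_0$ with $X_0F_0=0$ is a polynomial or rational function of $L$ over $\K$, provided that the directional derivatives satisfy
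\begin{equation}\label{goal}
\partial_{\nn_k}F_0=0,\quad 1\leq k\leq N-2.
\end{equation}

\emph{Step 4: three adjacent peakons.}
Fix $k$ and set $w_l=0$ for $l\neq k,k+1$.
This restriction commutes with $X$.
Put
\[
p=a_ka_{k+1}w_k,\quad s=a_{k+1}a_{k+2}w_{k+1},\quad \beta=a_{k+1}^{-2},\quad P=p(1+\beta s),\quad S=s(1+\beta p).
\]
Then $V=c+2P\bb_k+2S\bb_{k+1}$, and
\[
Xp=p(r_k+2S),\qquad Xs=s(r_{k+1}-2P).
\]
Hence $\gvec=-2\varphi\bb_k-2\psi\bb_{k+1}$, where $X\varphi=P$ and $X\psi=S$.
The identity $X(p+s+\beta ps)=r_kP+r_{k+1}S$ gives $r_k\varphi+r_{k+1}\psi=p+s+\beta ps$, and so
\[
\gvec=-\frac{2}{r_{k+1}}\big(\varphi\,\nn_k+(p+s+\beta ps)\bb_{k+1}\big).
\]
As $P$ is divisible by $p$, one has $\varphi=pf(s)+O(p^2)$, where
\[
r_{k+1}sf'+(r_k+2s)f=1+\beta s .
\]
The coefficients of $f=\sum_nf_ns^n$ are $f_0=1/r_k$ and
\begin{equation}\label{fn}
f_n=\frac{(-2)^{n-1}(\beta r_k-2)}{\prod_{j=0}^n(r_k+jr_{k+1})},\quad n\geq1,
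\qquad
\beta r_k-2=-\frac23\Big(2+\frac{a_k^2}{a_{k+1}^2}\Big)\neq0 .
\end{equation}
The coefficient of the first power of $p$ in $F_0(x+\gvec)$ is therefore
\begin{equation}\label{pcoeff}
-\frac{2}{r_{k+1}}\Big(f(s)\,\partial_{\nn_k}F_0+(1+\beta s)\,\partial_{\bb_{k+1}}F_0\Big)
\quad\text{evaluated at}\quad x-\frac{2s}{r_{k+1}}\bb_{k+1}.
\end{equation}

\emph{Step 5: part (i).}
Since $V$ is homogeneous in $a$, each homogeneous Taylor term of an analytic conserved integral is itself conserved.
Let $F$ be such a term, with expansion \eqref{expansion}.
Then $X_0F_0=0$, and $F-F_0(x+\gvec)\in\K[x][[w]]$ is conserved and has no term of order zero in $w$.
A term $w^nR(x)$ of lowest order would satisfy $(n\cdot r+X_0)R=0$, which forces $R=0$.
Hence $F=F_0(x+\gvec)$.

Compare the coefficients of $ps^n$, for $n\geq1$.
In $F$, this coefficient is a polynomial in $(a,x)$ divided by a monomial in $a$.
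By \eqref{pcoeff}, it equals $-2f_n\partial_{\nn_k}F_0(a,x)/r_{k+1}$ plus terms whose denominators are products of $a_{k+1}$, $r_{k+1}$, and $r_k+jr_{k+1}$ with $j<n$.
Multiply by $r_k+nr_{k+1}$ and use \eqref{fn}.
This shows that $\partial_{\nn_k}F_0=0$ at all positive amplitudes with $r_{k+1}>0$ and $r_k+nr_{k+1}=0$.
When $x$ and the other amplitudes are fixed, with $r_{k+1}>0$, the values $c_k=c_{k+1}+nr_{k+1}$ give infinitely many zeros $a_k$ of the polynomial $\partial_{\nn_k}F_0$.
So \eqref{goal} holds, and $F_0=\sum_j\lambda_jL^j$ with $\lambda_j\in\Cnum(a)$.

For each $i$, the coefficient of $x_i$ in $L$ is non-zero and independent of $a_i$.
These coefficients thus have no common factor.
Each $\lambda_jL^j$ is a polynomial, being a homogeneous part of $F_0$ in $x$, so Gauss's lemma gives $\lambda_j\in\Cnum[a]$.
By \eqref{LH}, $F=\sum_j\lambda_jH^j$ for large gaps, and then on $\M$ by analyticity.
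Taking real parts makes the $\lambda_j$ real.

For a general analytic integral $F$, summation of the Taylor series gives $dF\wedge dH\wedge da_1\wedge\cdots\wedge da_N=0$ on an open subset of $\M$, and hence everywhere.

\emph{Step 6: part (ii).}
A rational function of the $x_i$ and $e^{x_i}$ lies in the field of fractions of $\Cnum(x)[[w]][e^{x_N}]$.
Give $w_1,\ldots,w_{N-1},e^{x_N}$ positive weights that are linearly independent over $\Qnum$.
Every non-zero element of this field then has a unique term of lowest weight, $e^{\mu\cdot x}R(x)$, with $\mu\in\Znum^N$ and $R\in\Cnum(x)$.
The operator $X-X_0$ raises the weight, so the lowest term of a conserved element is annihilated by $X_0$.
This means that $e^{t\mu\cdot c}R(x+tc)$ is independent of $t$.
As $R$ is rational, $\mu\cdot c=0$, and therefore $\mu=0$.

Let $F\neq0$ be a rational conserved integral, with lowest term $F_0(x)$.
If the conserved element $F-F_0(x+\gvec)$ were non-zero, its lowest term would have $\mu\neq0$.
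Hence $F=F_0(x+\gvec)$, and this power series in $w$ is a rational function of $w$ over $\Cnum(x)$.

A rational power series stays rational when it is differentiated, and also when a variable is set to zero after cancelling powers of that variable from the denominator.
So expression \eqref{pcoeff} is rational in $s$.
But by \eqref{fn}, $f$ is entire and not a polynomial, so it is not rational.
This forces \eqref{goal}.
Thus $F_0$ is a rational function of $L$, and by \eqref{LH} $F$ is the same function of $H$.
\qed

\subsection*{Proof of Theorem~\ref{thm:hamil}}

(i) With $Z=\sum_ja_j\partial_{a_j}$, the bracket is
\[
\{F,G\}_*=\{F,G\}+(XF)(ZG)-(ZF)(XG).
\]
It suffices to check the Jacobi identity on coordinates.
It is immediate for three positions or three amplitudes.
For $(x_i,a_j,a_k)$, the cyclic sum is $a_ja_k(XV_i-XV_i)=0$.
For $(x_i,x_j,a_k)$, the relation $Z(a_kV_j)=3a_kV_j$ shows that the cyclic sum is
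\[
\{a_kV_j,x_i\}_*-\{a_kV_i,x_j\}_*=a_k\big(\{V_j,x_i\}+\{x_j,V_i\}\big).
\]
By Proposition~\ref{basic}, $V_i-\{x_i,H\}$ depends only on $a$.
The Jacobi identity for bracket \eqref{PB} then turns the right-hand side into $a_k\{\{x_j,x_i\},H\}=0$.

Since $ZH_*=1$ and $H_*$ depends only on $a$, one has $\{F,H_*\}_*=XF$ for all $F$.
The image of the Poisson tensor lies in the span of the $\partial_{x_i}$ and $Z$, so the rank is at most $N+1$.
For odd $N$, the image of the tensor of \eqref{PB} is the span of the $\bb_k$, which has dimension $N-1$ and does not contain $V$ when $\Lambda\neq0$.
The rank is then $N+1$.

(ii) A Hamiltonian $F$ is conserved.
If it is analytic on $\M$, it is shift-invariant by Theorem~\ref{thm:integrals}(i) and Proposition~\ref{basic}.
So only shift-invariant $F$ need be considered.

The chain \eqref{chain} with even $\ell=N-1$ has the equilibrium $z=0$.
Its linearization there is invertible, being a skew tridiagonal matrix of determinant $1$ times ${\rm diag}(q)$.
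By Proposition~\ref{limit}, for small $\varepsilon$ the gap system has an equilibrium $y^*$ with positive gaps and invertible linearization $A$.
Conservation of $F$ gives $d_yF(y^*)e^{tA}=d_yF(y^*)$ for all $t$, whence $d_yF(y^*)=0$.
If the amplitudes are Casimirs, it follows that $V_i=\sum_j\{x_i,x_j\}\partial_{x_j}F=0$ at this point.
This contradicts $XC=\Lambda=1$.
\qed

\subsection*{Proof of Lemma~\ref{lem:osc}}

The structural stability of hyperbolic sets \cite[Secs.~17.4 and 18.2]{KatHas} will be used here and below.
It states that a compact hyperbolic set of a diffeomorphism or flow persists under $C^1$-small perturbations, as a nearby hyperbolic set with conjugate or orbit-equivalent dynamics.
It applies equally on a regular level set when the vector field and its conserved integrals depend smoothly on a parameter, since the nearby level sets are then graphs over the given one.

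\emph{Step 1: the limit map.}
On the cylinder $(\Rnum/\tau\Znum)\times\Rnum$, consider
\[
\Phi(t,\eta)=\big(t+\eta,\ \eta-K\dot\sigma(t+\eta)\big).
\]
Its orbits are given by $\eta_j=t_{j+1}-t_j$ and
\begin{equation}\label{stdmap}
t_{j+1}-2t_j+t_{j-1}=-K\dot\sigma(t_j).
\end{equation}
The function $\dot\sigma$ takes both signs.
By Sard's theorem, there are $\lambda>0$ and $\theta^\pm\in[0,\tau)$ with $\dot\sigma(\theta^\pm)=\pm\lambda$ and $\ddot\sigma(\theta^\pm)\neq0$.
Choose $0<\delta<\tau/4$ and $\alpha>0$ so that the closed $\delta$-neighbourhoods of $\theta^\pm$ are disjoint modulo $\tau$ and $|\ddot\sigma|\geq\alpha$ on them.
Take $K=\nu\tau/\lambda$, with $\nu$ a large integer.

For a sequence $\epsilon\in\{0,1\}^\Znum$, define
\[
\theta_0=\theta^+,\quad
\theta_{2j+1}-\theta_{2j}=\theta^--\theta^+-\nu\tau,\quad
\theta_{2j+2}-\theta_{2j+1}=\theta^+-\theta^-+\epsilon_j\tau .
\]
The numbers $e_j=\theta_{j+1}-2\theta_j+\theta_{j-1}+K\dot\sigma(\theta_j)$ satisfy $|e_j|\leq3\tau$.
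With $t_j=\theta_j+\xi_j$, equation \eqref{stdmap} becomes
\[
\dot\sigma(\theta_j+\xi_j)=\dot\sigma(\theta_j)-K^{-1}(e_j+\xi_{j+1}-2\xi_j+\xi_{j-1}).
\]
Invert $\dot\sigma$ on the left.
When $K\alpha\delta>3\tau+4\delta$, this defines a contraction of the ball $\sup_j|\xi_j|\leq\delta$, so there is a unique solution in the ball.
By uniqueness and compactness, the solution depends continuously on $\epsilon$ in the product topology.
Also, $\eta_{2j+1}$ determines $\epsilon_j$, because $4\delta<\tau$.
Hence $\epsilon\mapsto(t_0,\eta_0)$ conjugates the shift to $\Phi^2$ on a compact set $\mathcal B$, which is disjoint from $\Phi(\mathcal B)$.

The linearized equation is $\zeta_{j+1}=(2-K\ddot\sigma(t_j))\zeta_j-\zeta_{j-1}$, and its coefficient has modulus at least $3$ for large $\nu$.
So $|\zeta_j|\geq|\zeta_{j-1}|$ implies $|\zeta_{j+1}|\geq2|\zeta_j|$, and likewise backwards.
By the cone criterion, $\mathcal B\cup\Phi(\mathcal B)$ is hyperbolic.

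Fix this $K$ and set $g=4/K$.
It remains to obtain $\Phi$ as a $C^1$ limit of return maps of equation \eqref{osc}.

\emph{Step 2: the impact.}
Write $f=g-\ddot\sigma$, and introduce global coordinates $R>0$, $\chi\in\Rnum$ by
\[
e^z=\tfrac12R^2\,{\rm sech}^2\chi,\qquad \dot z=-R\tanh\chi .
\]
Equation \eqref{osc} becomes $\dot R=-f\tanh\chi$, $\dot\chi=R/2-f/R$.
For a large integer $n$, put $v=gn\tau/2$, $S=\sqrt v$, and $R=v+\rho$, with $\rho$ in a fixed bounded interval.
Then $\dot\chi>0$, and
\[
\frac{dt}{d\chi}=\frac{2R}{R^2-2f},\qquad \frac{d\rho}{d\chi}=-\frac{2Rf\tanh\chi}{R^2-2f}.
\]
The right-hand sides and their first derivatives in $(t,\rho)$ are $O(1/v)$, uniformly in $\chi$.
So the passage from $\chi=-S$ to $\chi=S$, in the coordinates $(t,\rho)$, differs from the identity by $O(v^{-1/2})$ in $C^1$.

\emph{Step 3: the flight.}
On the sections $\chi=\pm S$,
\[
z=z_S(R):=\log(R^2/2)-2\log\cosh S=-2S+O(\log v),\qquad \dot z=\mp R\tanh S .
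\]
For the moment, multiply the term $e^z$ in \eqref{osc} by a smooth cut-off that equals $1$ for $z\leq-S$ and $0$ for $z\geq1-S$.
The modified term and its derivative are $O(e^{-S})$.
Consider the solution starting on $\chi=S$ at time $t_1$, with $R_1=v+\rho_1$.
By Gronwall's inequality, for $0\leq s\leq2n\tau$,
\[
z(t_1+s)=z_S(R_1)-\big(R_1\tanh S-\dot\sigma(t_1)\big)s+\tfrac12gs^2+\sigma(t_1)-\sigma(t_1+s)+O(e^{-S/2}).
\]
The error bound holds for $z$ and $\dot z$, in $C^1$ with respect to $(t_1,\rho_1,s)$.

Arrival on $\chi=-S$ at $s=n\tau+\eta$, with $R_2=v+\rho_2$, means that $z=z_S(R_2)$ and $\dot z=R_2\tanh S$.
After the first condition is divided by $s$, the two conditions read
\begin{align*}
\tfrac12g\eta&=\rho_1-\dot\sigma(t_1)+O(1/v),\\
\rho_2&=g\eta-\rho_1+\dot\sigma(t_1)-\dot\sigma(t_1+\eta)+O(1/v),
\end{align*}
with errors in $C^1$ on bounded sets of $(t_1,\rho_1,\eta,\rho_2)$.
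By the implicit function theorem, they have a solution $(\eta,\rho_2)$ that converges in $C^1$, as $n\to\infty$, to
\[
\eta=\tfrac2g\big(\rho_1-\dot\sigma(t_1)\big),\qquad \rho_2=\rho_1-\dot\sigma(t_1)-\dot\sigma(t_1+\eta).
\]

During the flight, $z+\sigma$ has second derivative $g+O(e^{-S})$, so it is convex.
Hence $z\leq-2S+O(\log v)<-S$ throughout, and the cut-off has no effect.
Moreover, $\dot z=-v+O(1)$ only during an initial time interval of bounded length, on which $\dot\chi>0$.
So the flight does not meet the part of $\chi=S$ with bounded $\rho$ a second time.

A flight followed by an impact is therefore the first-return map to this part of the section $\chi=S$.
In the coordinates $t\bmod\tau$ and $\eta=\tfrac2g(\rho-\dot\sigma(t))$, it converges to $\Phi$ in $C^1$ near $\mathcal B\cup\Phi(\mathcal B)$.
For large $n$ the hyperbolic set persists, and its suspension is a horseshoe.
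\qed

\subsection*{Proof of Lemma~\ref{lem:chain}}

Level sets are those of $h$, or of $(h,\kappa)$ for odd $\ell$.
Since $dh=\sum_k\phi_kdz_k$, their singular points are exactly the equilibria of the chain.
Let $(P_\ell)$ be the statement that, for some $q$, the chain has a non-constant periodic orbit that is hyperbolic within its level set.

The function $h$ is strictly convex and proper, with minimum at $0$.
So $h=1$ is a closed curve without equilibria when $\ell=2$, and the same is true of $h=1$, $\kappa=0$ when $\ell=3$.
This proves $(P_2)$ and $(P_3)$, the hyperbolicity being vacuous.
A horseshoe contains hyperbolic periodic orbits.
It is therefore enough to show that $(P_\ell)$ implies the existence of a horseshoe for length $\ell+2$.

Let $\gamma$ be the periodic orbit, $\tau$ its period, and $\Sigma$ its level set.
The function $\phi_\ell$ is not constant on $\gamma$.
Otherwise the equations for $z_\ell,z_{\ell-1},\ldots$ would show in turn that all the $z_k$ are constant.
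Thus $\phi_\ell=\bar\phi+\sigma'$ on $\gamma$, with $\bar\phi$ constant and $\sigma$ non-constant and $\tau$-periodic.
Take $g$ from Lemma~\ref{lem:osc}, and extend the chain by
\[
q_{\ell+1}=\delta g,\quad q_{\ell+2}=1/\delta,\quad z_{\ell+2}=\delta\zeta .
\]
The last three equations become
\begin{gather*}
z_\ell'=-\phi_{\ell-1}+\delta g(e^{z_{\ell+1}}-1),\\
z_{\ell+1}'=\frac{e^{\delta\zeta}-1}{\delta}-\phi_\ell,\qquad
\zeta'=g-ge^{z_{\ell+1}} .
\end{gather*}
The system and its conserved integrals are smooth in $\delta$ up to $\delta=0$.
At $\delta=0$, the integrals reduce to those of the shorter chain, and the first $\ell$ equations are that chain.
So $\Sigma\times\Rnum^2$ is a level set, and it is regular along the invariant manifold $\gamma\times\Rnum^2$.

On this manifold, $z=z_{\ell+1}+\log g$ satisfies $z''+e^z=g-\sigma''$.
Hence $\gamma\times\Rnum^2$ contains a horseshoe.
Over the horseshoe, the linearized flow on $\Sigma\times\Rnum^2$, taken modulo the flow direction, is block triangular.
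One diagonal block is hyperbolic by Lemma~\ref{lem:osc}, and the other by the hyperbolicity of $\gamma$.
A rescaling of the norm on the invariant subbundle makes the off-diagonal block as small as desired, so the cone criterion shows that the set is hyperbolic in $\Sigma\times\Rnum^2$.
It therefore persists for small $\delta>0$.
\qed

\subsection*{Proof of Theorem~\ref{thm:chaos}}

(i) Take $\ell=N-1\geq4$, and take $q$ from Lemma~\ref{lem:chain}.
By Proposition~\ref{limit} and structural stability, the gap system has a horseshoe for all small $\varepsilon>0$ and all nearby $q$.
The $z_k$ are uniformly bounded on it.
So \eqref{scaling} gives $y_k=\log(1/\varepsilon)+O(1)>0$ and $a_i/a_j=1+O(\varepsilon)$, and all its orbits are bound states.

Multiplying $c$ by a constant $\lambda>0$ only rescales time.
The $\bb_k$ form a basis of the kernel of $C$, which contains $\one$ exactly when $N$ is even.
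Hence the vectors $c=\lambda(\one-\varepsilon\sum_kq_k\bb_k)$ fill an open subset of $\Rnum^N$ for odd $N$, and of the hyperplane $\Lambda=0$ for even $N$.

(ii) For $N\leq3$, the gap system is a flow on a line or a plane.
For $N=4$, a non-empty compact invariant set requires $\Lambda=0$, and then the planes $C={\rm const}$ are invariant.
By the Poincar\'e-Bendixson theorem, every recurrent point is thus fixed or periodic.
So every ergodic invariant measure on a compact invariant set is carried by a single fixed point or periodic orbit, and has zero entropy.
The variational principle \cite[Sec.~4.5]{KatHas} completes the proof.
\qed

\end{document}
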